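# Open systems from closed systems: Sharp error bounds for the tunnelling decay of interacting bosons in an optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Bosons that tunnel from a few wells into a long lattice are usually described by rate equations or by a Lindblad equation with a constant loss rate $\gamma$. Starting from the closed Bose–Hubbard system, we bound the errors of both descriptions for all times, all particle numbers $N$ and all initial states of the wells. Let $\Omega$ be the tunnelling coefficient of the lattice and $\mu$ the energy scale per particle in the wells. For a single well with transition energies inside the band, the rate equations give the relative occupation up to $O(\gamma/\Omega)$, independently of $N$, and this order is optimal. For a double well, the worst-case trace-norm error of the Lindblad equation is of exact order $\min\{1,(N\gamma+\sqrt N\mu)/\Omega\}$. The upper bound extends to any finite row of wells. We also treat the mean-field equations and finite lattices.

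## 1. Introduction

Interacting particles that escape from a trap are rarely described together with the space they escape into. One keeps the trap and adds a loss term. For cold atoms this leads to Bose–Hubbard master equations and non-Hermitian mean-field equations [1, 2]. The underlying Born and Markov approximations can fail, as is known for atom lasers [3], so it matters how their error depends on time and on the number of atoms.

Rapedius [4] tested such models by making the trap part of a closed lattice. We use his setup, with a row of $\ell$ wells in place of one or two. With $\hbar=1$, $n_j=a_j^\dagger a_j$ and $a=a_1$,

$$
H=H_S-\frac\Omega2\sum_{m\ge1}\left(b_m^\dagger b_{m+1}+{\rm h.c.}\right)+a^\dagger B+B^\dagger a,\qquad B=-\frac\omega2 b_1, \tag{1}
$$

$$
H_S=\sum_{j=1}^{\ell}\Big(\epsilon_jn_j+\frac{U_j}2n_j(n_j-1)\Big)-\sum_{j=1}^{\ell-1}\frac{J_j}2\left(a_j^\dagger a_{j+1}+{\rm h.c.}\right). \tag{2}
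$$

We choose phases so that $J_j\ge0$. Initially the chain of sites $b_m$ is empty, and the wells are in any state with at most $N$ particles. Their exact reduced state is $\rho(t)$. We put

$$
\gamma=\frac{\omega^2}{\Omega},\qquad g_j=U_j(N-1),\qquad \mu=\max_j\{|\epsilon_j|,\ |\epsilon_j+g_j|,\ J_j\}. \tag{3}
$$

For a single well, the Siegert approximation [5] was used in [4] to obtain rate equations for the probability that $M$ particles remain:

$$
\dot P_M=(M+1)\Gamma_{M+1}P_{M+1}-M\Gamma_MP_M,\qquad \Gamma_M=\gamma\sqrt{1-\mu_M^2/\Omega^2}, \tag{4}
$$

where $\mu_M=\epsilon+U(M-1)$. For a double well with $\mu\ll\Omega$, the effective model was

$$
\dot\sigma=\mathcal L\sigma=-i[H_S,\sigma]+\gamma\left(a\sigma a^\dagger-\tfrac12\{a^\dagger a,\sigma\}\right),\qquad \sigma(0)=\rho(0). \tag{5}
$$

Both agreed well with simulations of two and three particles. No error estimate was given.

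Rigorous work on master equations goes back to the weak and singular coupling limits [6, 7]. Bounds on the residual term of a master equation were obtained in [8] and improved to exponential accuracy in [9]. They require the bath correlation function to have a finite first absolute moment. This fails for (1), where it decays as $t^{-3/2}$. Bounds uniform in time are known for a fixed finite system [10–12], but they do not determine the dependence on the particle number. The bound of [11], for example, contains the Liouvillian gap, a condition number and dimension-dependent constants. Local observables of extended systems are treated in [13]. To our knowledge, no existing result gives the order of the error of (4) or (5) as a function of $N$.

We prove the following, where $C$ denotes absolute constants.

- **Rate equations.** Let $\ell=1$ and $|\mu_M|\le(1-\eta)\Omega$ for $1\le M\le N$, with $0<\eta\le1$. Let $p_M(t)$ be the exact number distribution and $P_M(0)=p_M(0)$. Let $d(t)$ be their Wasserstein distance, that is, the maximum of $|\sum_Mf(M)(p_M-P_M)|$ over real $f$ with $|f(M+1)-f(M)|\le1$. Then
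$$
\sup_{t\ge0}d(t)\le C\eta^{-3}\,\frac{N\gamma}{\Omega}. \tag{6}
$$
For the initial state $|N\rangle$ and $\gamma\le\Omega$, the left side is at least $\eta N\gamma/(4\Omega)$.

- **Lindblad equation.** For all parameters and all initial states,
$$
\sup_{t\ge0}\|\rho(t)-\sigma(t)\|_1\le 80\,\ell\;\frac{N\gamma+\sqrt N\mu}{\Omega}. \tag{7}
$$

- **Optimality.** There are absolute constants $\delta,\delta'>0$ such that, for all $N$ and $0<\mu,\gamma\le\delta\Omega$, some double well and initial state satisfy
$$
\sup_{t\ge0}\|\rho(t)-\sigma(t)\|_1\ge\delta'\min\Big\{1,\frac{N\gamma+\sqrt N\mu}{\Omega}\Big\}. \tag{8}
$$

- **Mean field and finite chains.** The mean-field models of [4] obey the time-uniform bounds (18) and (29) below. For each $\vartheta<1$, all four upper bounds also hold for a chain of $L\ge L_0(\vartheta)$ sites up to time $2\vartheta L/\Omega$. The length $L_0$ does not depend on $N$.

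Section 2 eliminates the chain and treats the single well. Section 3 treats the double well and longer rows.

## 2. Single well tunnelling

In the derivations we use units with $\Omega=1$. By convexity it suffices to consider a pure initial state $\Psi$. All operators below are bounded on the states with at most $N$ particles, and there $\|a\|\le\sqrt N$. Operators with a time argument are in the Heisenberg picture. We fix an arbitrary time $T$ and write $\|x\|_T^2=\int_0^T\|x(t)\|^2dt$.

We first eliminate the chain, for any $\ell$, as in input–output theory [14]. Let $h$ be its hopping matrix. The linear Heisenberg equations of the $b_m$ give, for $s$ on either side of $t$,

$$
iB(t)=iF(t,s)+\frac\gamma2\int_s^tk(t-r)a(r)\,dr, \tag{9}
$$

where $F(t,s)=-\frac\omega2\sum_m(e^{-ih(t-s)})_{1m}b_m(s)$ and

$$
k(\tau)=\tfrac12(e^{-ih\tau})_{11}=\frac1\pi\int_{-1}^1\sqrt{1-z^2}\,e^{-iz\tau}dz. \tag{10}
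$$

Define $x_j(t)=a_j(t)\Psi$, $x=x_1$ and $(k*x)(t)=\int_0^tk(t-r)x(r)dr$. Since $F(t,0)\Psi=0$, equation (9) yields

$$
iB(t)\Psi=\frac\gamma2(k*x)(t),\qquad iF(t,s)\Psi=\frac\gamma2\int_0^sk(t-r)x(r)\,dr. \tag{11}
$$

The Heisenberg equations of the wells therefore become

$$
i\dot x_j=\nu_j(t)x_j-\frac{J_j}2x_{j+1}-\frac{J_{j-1}}2x_{j-1}-i\delta_{j1}\frac\gamma2\,k*x, \tag{12}
$$

with $J_0=J_\ell=0$ and $\sum_j\|x_j\|^2\le N$. Here $\nu_j=\epsilon_j+U_jn_j$ acts on states with at most $N-1$ particles, so $\|\nu_j\|\le\mu$.

The Gross–Pitaevskii amplitudes $c_j$ of the closed lattice, with total norm one, obey the same equation (12) with $x_j=c_j$ and $\nu_j=\epsilon_j+g_j|c_j|^2$.

We now derive the Siegert approximation with an exact remainder. For $\tau\ge0$ and $|E|\le1-\eta$, let

$$
W(\tau,E)=\int_0^\infty k(\tau+r)e^{iEr}dr=\frac1{i\pi}\int_{\mathcal C}\frac{\sqrt{1-z^2}\,e^{-iz\tau}}{z-E}\,dz. \tag{13}
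$$

The second form follows by deforming the path in (10) to the lower unit semicircle $\mathcal C$. We have $\partial_\tau W=-k-iEW$ and

$$
W(0,E)=u(E):=\sqrt{1-E^2}+iE .
$$

On $\mathcal C$, put $z=e^{-i\theta}$. Then $|1-z^2|=2\sin\theta$ and $|z-E|\ge\eta$, so

$$
|k(\pm\tau)|\le w(\tau),\qquad |W|\le\frac{w(\tau)}\eta,\qquad|\partial_EW|\le\frac{w(\tau)}{\eta^2}, \tag{14}
$$

where

$$
w(\tau)=\frac1\pi\int_0^\pi\sqrt{2\sin\theta}\,e^{-\tau\sin\theta}d\theta,\qquad \int_0^\infty w=\frac{\sqrt2}\pi\int_0^\pi\frac{d\theta}{\sqrt{\sin\theta}}\le2\sqrt2<3 .
$$

In particular, Young's inequality gives $\|k*x\|_T\le3\|x\|_T$.

Let $\nu(t)$ be a differentiable self-adjoint family with $\|\nu\|\le1-\eta$. Put $\xi=\dot x+i\nu x$ and $\dot W(\tau,r)=\partial_rW(\tau,\nu(r))$. The $r$-derivative of $W(t-r,\nu(r))x(r)$ is $kx+W\xi+\dot Wx$. Integrating it from $0$ to $t$ gives

$$
\begin{aligned}
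(k*x)(t)&=u(\nu(t))x(t)-\zeta(t),\\
\zeta(t)&=W(t,\nu(0))x(0)+\int_0^t\left[W(t-r,\nu(r))\xi(r)+\dot W(t-r,r)x(r)\right]dr .
\end{aligned} \tag{15}
$$

Dropping $\zeta$ is the outgoing wave approximation. All kernels in $\zeta$ are integrable, although $k$ has no first absolute moment.

For the rest of this section let $\ell=1$ and $\nu=\nu_1$, and assume the hypothesis of (6). Then $|g|\le2$. By (12), $\xi=-\frac\gamma2k*x$, so $\|\xi\|_T\le\frac32\gamma\|x\|_T$.

Consider first the mean-field case. The occupation $s=|c|^2$ obeys

$$
\dot s=-v(s)+\gamma\,{\rm Re}(\bar c\,\zeta),\qquad v(s)=\gamma s\sqrt{1-(\epsilon+gs)^2}.
$$

Since $|\dot\nu|\le|g|\gamma|c||k*c|\le6\gamma$, equations (14) and (15) give

$$
\gamma\int_0^T|c||\zeta|\,dt\le C\gamma\eta^{-2}(1+I),\qquad I=\gamma\|x\|_T^2. \tag{16}
$$

The quantity $I$ is bounded because the well cannot lose more than it contains. Indeed, $v(s)\ge\gamma\sqrt\eta\,s$, so integrating the equation for $s$ gives $\sqrt\eta\,I\le1+C\gamma\eta^{-2}(1+I)$. Hence

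$$
I\le3\eta^{-1/2}\qquad\text{if }\gamma\le\eta^{5/2}/(2C). \tag{17}
$$

Let $\Phi_t$ be the flow of $\dot s=-v(s)$, which is the nonlinear decay law of [4]. Its derivative $\Phi_t'(s)=v(\Phi_t(s))/v(s)$ lies in $[0,\eta^{-1/2}]$. The time derivative of $\Phi_{T-t}(s(t))$ is $\Phi'_{T-t}\,\gamma\,{\rm Re}(\bar c\zeta)$. Integrating and restoring units, we find

$$
\sup_{t\ge0}\left||c(t)|^2-\Phi_t(1)\right|\le C\eta^{-3}\gamma/\Omega. \tag{18}
$$

If the condition in (17) fails, (18) holds because its left side is at most one.

For the full Bose–Hubbard model we need the evolution of observables. Equations (1) and (11) give, for any self-adjoint operator $O$ of the wells and any $\ell$,

$$
\frac d{dt}\langle O\rangle=\langle i[H_S,O]\rangle+\gamma\,{\rm Re}\big\langle[O,a](t)\Psi,\ k*x\big\rangle. \tag{19}
$$

Write $\nabla f(M)=f(M+1)-f(M)$, so that $[f(n),a]=-\nabla f(n)\,a$. The generator of (4) is $Gf(M)=-M\Gamma_M\nabla f(M-1)$. For a time-dependent function $f_t$ with $|\nabla f_t|\le D$, equations (15) and (19) give

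$$
\frac d{dt}\langle f_t(n)\rangle=\langle(\partial_tf_t+Gf_t)(n)\rangle+\gamma\,{\rm Re}\langle\varphi_t,\zeta(t)\rangle,\qquad\varphi_t=\nabla f_t(n(t))\,x(t). \tag{20}
$$

We claim the analogue of (16),

$$
\gamma\int_0^T|\langle\varphi_t,\zeta(t)\rangle|\,dt\le CD\gamma\eta^{-2}(N+I). \tag{21}
$$

The first term of $\zeta$ contributes at most $3D\gamma N/\eta$, and the second at most $9D\gamma I/(2\eta)$.

The third term vanishes for $N=1$. For $N\ge2$ put $V(M)=W(t-r,\epsilon+UM)$. Then

$$
\dot W(t-r,r)=i[H,V(n)](r)=i\left(B^\dagger\,\nabla V(n)\,a-a^\dagger\,\nabla V(n)\,B\right)(r),
$$

where $|\nabla V|\le|U|\eta^{-2}w(t-r)$ and $N|U|\le4$. Moving $B^\dagger$ to the other side of the scalar product gives

$$
|\langle\varphi_t,\dot Wx(r)\rangle|\le\frac{4w(t-r)}{\eta^2\sqrt N}\Big(\|B(r)\varphi_t\|\,\|x(r)\|+\|\varphi_t\|\,\|B(r)x(r)\|\Big). \tag{22}
$$

The operator norm of $B$ would supply only a factor $\sqrt\gamma$ here. We obtain a full factor $\gamma$ from (11). Let

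$$
q(r)=\int_0^T|k(r-r')|\,\|x(r')\|\,dr',\qquad\text{so that}\quad \|q\|_T\le6\|x\|_T .
$$

Since $B(r)$ commutes with $a(r)$, we have $\|B(r)x(r)\|\le\frac\gamma2\sqrt N\,q(r)$.

For the other term, use (9) to express $B(r)$ through the chain operators at the *later* time $t$. The operator $F(r,t)$ commutes with $\nabla f_t(n(t))a(t)$, and $\|F(r,t)\Psi\|\le\frac\gamma2q(r)$ by (11). The integral term in (9) has norm at most $\frac32\gamma\sqrt N$. Hence

$$
\|B(r)\varphi_t\|\le\frac\gamma2D\sqrt N\,\big(q(r)+3\|x(t)\|\big).
$$

The powers of $N$ cancel, and (22) is at most

$$
2D\gamma\eta^{-2}w(t-r)\Big(q(r)\|x(r)\|+3\|x(t)\|\,\|x(r)\|+\|x(t)\|\,q(r)\Big).
$$

Its integral over $0\le r\le t\le T$ is at most $90D\eta^{-2}I$. This proves (21).

Now take $f_t(M)=M$ in (20). This gives $\sqrt\eta\,I\le N+C\gamma\eta^{-2}(N+I)$, and therefore $I\le3N\eta^{-1/2}$ if $\gamma\le\eta^{5/2}/(2C)$. For larger $\gamma$, (6) follows from $d\le N$.

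Finally, as in the generator method of probability theory [15], take $f_t=e^{(T-t)G}f$ with $|\nabla f|\le1$. Particles are only lost, so $Gf_t(M)=(e^{(T-t)G}Gf)(M)$ is an average of values $Gf(M')$ with $M'\le M$. Each has modulus at most $M\gamma$. Thus

$$
|\nabla f_t(M-1)|\le\gamma/\Gamma_M\le\eta^{-1/2}.
$$

The first term on the right of (20) vanishes, and the left side integrates to $\sum_Mf(M)(p_M(T)-P_M(T))$. Inserting $D=\eta^{-1/2}$ and the bound on $I$ into (21) proves (6).

In particular, (4) gives $\langle n\rangle/N$ up to $C\eta^{-3}\omega^2/\Omega^2$ for every $N$. This covers pair tunnelling and all other processes omitted from (4), even when the total emission rate $N\gamma$ exceeds the bandwidth.

To see that the order cannot be improved, let $N_C$ count the particles in the chain. For any $\ell$,

$$
\frac d{dt}\langle N_C\rangle\le2\|x\|\,\|B(t)\Psi\|\le\omega\sqrt{N\langle N_C\rangle},\qquad\text{so}\qquad\langle N_C\rangle\le\frac{N\gamma t^2}4. \tag{23}
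$$

Start from $|N\rangle$ and take $t=\sqrt\eta$. The true mean loss is at most $N\gamma\eta/4$. For $\gamma\le1$, the rate equations predict at least $N(1-e^{-\gamma\eta})\ge N\gamma\eta/2$. Hence $d(t)\ge N\gamma\eta/4$.

## 3. Double well tunnelling

We now turn to models with a constant loss rate. The double well is the case $\ell=2$, but we keep $\ell$ general where possible. Identity (15) with $\nu=0$ and $\eta=1$ reads

$$
k*x=x+\chi_0+\chi_1,\qquad\chi_0=-W(t,0)x(0),\qquad\chi_1=-W(\cdot,0)*\dot x. \tag{24}
$$

The term $\chi_0$ is an initial transient, while $\chi_1$ is caused by the motion in the wells. We measure them in different norms:

$$
S:=\gamma\sqrt N\int_0^T\|\chi_0\|\,dt\le3N\gamma,\qquad R:=\gamma\|\chi_1\|_T^2\le9\gamma\|\dot x\|_T^2. \tag{25}
$$

The first task is to bound $R$ independently of $T$. Self-trapping can make the decay very slow, so we avoid decay rates and use the currents between neighbouring wells, as in hypocoercivity arguments [16]. Put

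$$
\kappa=\mu+\gamma,\qquad X_1=\max\{\|x_1\|_T,\sqrt{N/\gamma}\},\qquad X_j=\|x_j\|_T\quad(j\ge2).
$$

Write (12) as $i\dot x_j=-\frac12J_jx_{j+1}+r_j$. If $X_1\le\dots\le X_j$, then $\|r_j\|_T\le\frac32\kappa X_j$. Moreover,

$$
i\frac d{dt}\langle x_{j+1},x_j\rangle=-\frac{J_j}2\|x_{j+1}\|^2+\frac{J_{j+1}}2\langle x_{j+2},x_j\rangle+\langle x_{j+1},r_j\rangle-\langle r_{j+1},x_j\rangle .
$$

Assume $X_1\le\dots\le X_{j+1}$ and integrate. The boundary terms total at most $N\le\kappa X_jX_{j+1}$, so

$$
J_jX_{j+1}^2\le8\kappa X_jX_{j+1}+J_{j+1}X_jX_{j+2}.
$$

In terms of $A_j=J_jX_{j+1}/X_j$, this says $A_{j+1}\ge A_j-8\kappa$.

Suppose that $A_1>8\ell\kappa$. Whenever $A_j>\kappa$ we have $X_{j+1}>X_j$, so the ordering assumption propagates. Induction gives $A_j>8(\ell-j+1)\kappa$ for all $j\le\ell$, which contradicts $A_\ell=0$. Therefore

$$
J_1X_2\le8\ell\kappa X_1,\qquad\|\dot x\|_T\le\left(4\ell+\tfrac32\right)\kappa X_1\le6\ell\kappa X_1. \tag{26}
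$$

Equation (12) also gives the continuity equation $\frac d{dt}\sum_j\|x_j\|^2=-\gamma\,{\rm Re}\langle x,k*x\rangle$. With (24)–(26), it implies

$$
\gamma\|x\|_T^2\le N+3N\gamma+18\ell\kappa\,\gamma X_1^2 .
$$

If $\ell\kappa\le1/36$, it follows that $\gamma X_1^2\le2N(1+3\gamma)\le9N/4$. Hence

$$
\sqrt\gamma\,X_1\le\tfrac32\sqrt N,\qquad\sqrt R\le27\,\ell\kappa\sqrt N. \tag{27}
$$

These estimates used only (12). They also hold for the mean-field amplitudes, with $N$ replaced by one in (25)–(27).

We apply them first to the mean-field double well with $J=J_1>0$. Let $c=(c_1,c_2)$ be the amplitudes of the closed lattice. Let $\tilde c$ solve the non-Hermitian two mode model with the same initial data,

$$
i\dot{\tilde c}_j=\Big(\epsilon_j+g_j|\tilde c_j|^2-i\frac\gamma2\delta_{j1}\Big)\tilde c_j-\frac J2\tilde c_{3-j}. \tag{28}
$$

With $\Delta=c-\tilde c$ and $g=\max_j|g_j|$, subtraction gives

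$$
\frac d{dt}|\Delta|^2\le-\gamma|\Delta_1|^2+\gamma|\Delta_1|\big(|\chi_0|+|\chi_1|\big)+3g\big(|c|^2+|\tilde c|^2\big)|\Delta|^2 .
$$

The first two terms are at most $\gamma|\chi_1|^2/4+\gamma|\Delta||\chi_0|$.

Equation (28) is (12) with $k*x$ replaced by $x$, so the proofs of (26) and (27) apply to $\tilde c$ too. For $\kappa\le1/72$ they give

$$
\Lambda:=3g\int_0^T(|c|^2+|\tilde c|^2)\,dt\le\frac{Cg\kappa^2}{\gamma J^2}.
$$

Gronwall's inequality yields $\sup|\Delta|^2\le e^\Lambda(R/4+S\sup|\Delta|)$, and hence $\sup|\Delta|\le e^\Lambda(S+\sqrt R/2)$. Restoring units,

$$
\sup_{t\ge0}|c(t)-\tilde c(t)|\le C\,\frac{\mu+\gamma}\Omega\exp\Big(\frac{Cg(\mu+\gamma)^2}{\gamma J^2}\Big). \tag{29}
$$

For $\kappa>1/72$ this follows from $|\Delta|\le2$.

For the Bose–Hubbard dynamics no exponential factor is needed. By (19) and (24),

$$
\frac d{dt}\langle O\rangle=\langle\mathcal L^\dagger O\rangle+\gamma\,{\rm Re}\big\langle[O,a](t)\Psi,\ \chi_0+\chi_1\big\rangle. \tag{30}
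$$

Bounding $[O,a]$ in operator norm would cost a further factor $\sqrt N$ and introduce a dependence on $T$. Instead we absorb $\chi_1$ into the positive dissipation function of $\mathcal L$ [17]. A related mechanism limits the growth of quantum Fisher information under Markovian noise [18, 19]. The pairing of an operator with its inverse that we use is borrowed from Alberti's formula for the fidelity [20].

Choose a self-adjoint $O$ with $O^2=1$ such that

$$
\|\rho(T)-\sigma(T)\|_1=\alpha-\beta,\qquad\alpha={\rm Tr}\,\rho(T)O,\quad\beta={\rm Tr}\,\sigma(T)O .
$$

For $0<\lambda<1$ define

$$
Z_t=e^{(T-t)\mathcal L^\dagger}\big[(1-\lambda O)^{-1}\big],\qquad Y_t=Z_t^{-1}.
$$

The map $e^{t\mathcal L^\dagger}$ preserves positivity and the identity, so $1-\lambda\le Y_t\le1+\lambda$. Also $\dot Y=Y(\mathcal L^\dagger Z)Y$. On adding $\mathcal L^\dagger Y$ the Hamiltonian terms cancel, leaving

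$$
\dot Y+\mathcal L^\dagger Y=\gamma\left(Ya^\dagger ZaY-Ya^\dagger a-a^\dagger aY+a^\dagger Ya\right)=\gamma\,[Y,a]^\dagger Z\,[Y,a]. \tag{31}
$$

Let $y=[Y_t,a](t)\Psi$. Then $\|y\|\le2\lambda\sqrt N$, because $\|Y_t-1\|\le\lambda$. Since $Z_t\ge1/2$, equations (30) and (31) give

$$
\frac d{dt}\langle Y_t\rangle\ge\frac\gamma2\|y\|^2-\gamma\|y\|\big(\|\chi_1\|+\|\chi_0\|\big)\ge-\frac\gamma2\|\chi_1\|^2-2\lambda\gamma\sqrt N\|\chi_0\| .
$$

Integration yields

$$
1-\lambda\alpha\ge{\rm Tr}\,\rho(0)Y_0-R/2-2\lambda S. \tag{32}
$$

By the Cauchy–Schwarz inequality and $(1-\lambda O)^{-1}=(1+\lambda O)/(1-\lambda^2)$,

$$
{\rm Tr}\,\rho(0)Y_0\ge\frac1{{\rm Tr}\,\rho(0)Z_0}=\frac{1-\lambda^2}{1+\lambda\beta}=1-\lambda\beta-\lambda^2\frac{1-\beta^2}{1+\lambda\beta}\ge1-\lambda\beta-2\lambda^2 .
$$

Together with (32), this gives $\alpha-\beta\le2\lambda+R/(2\lambda)+2S$. Taking $\lambda=\sqrt R/2$, we obtain

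$$
\|\rho(T)-\sigma(T)\|_1\le2S+2\sqrt R. \tag{33}
$$

The case $R=0$ follows by letting $\lambda\to0$, and the case $R\ge4$ is trivial.

For $\ell\kappa\le1/36$, equations (25) and (27) bound the right side of (33) by $6N\gamma+54\ell\kappa\sqrt N$. For $\ell\kappa>1/36$, the left side is at most $2\le72\ell\kappa\sqrt N$. In both cases it is at most $80\ell(N\gamma+\sqrt N\mu)$, which proves (7).

The on-site energies and interactions entered only through $\|\nu_j\|\le\mu$. The bound therefore also holds when $\epsilon_j$ and $U_j$ are arbitrary continuous functions of time, with the supremum over time taken in (3).

Next we show that both terms of (7) are needed. Take $\ell=2$, $\epsilon_j=U_j=0$ and $J=\mu$, with all $N$ particles initially in well 1. Let $J,\gamma\le\delta$, where $\delta\le1/20$ will be fixed below.

The one-particle amplitudes $c$ and $\tilde c$ start at the unit vector $e_1$ and obey the linear versions of (12) and (28). The particles are independent, so

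$$
\rho=\sum_{M=0}^N\binom NM(1-|c|^2)^{N-M}\,|c^{\otimes M}\rangle\langle c^{\otimes M}|. \tag{34}
$$

Substitution into (5) shows that $\sigma$ has the same form with $\tilde c$.

For $t\le1$ we have $|\tilde c_1|\ge1-\delta$, and hence $|\tilde c|^2\le1-0.9\gamma t$. Choose $t=\min\{1,1/(N\gamma)\}$, so that $N\gamma t=\min\{1,N\gamma\}$. Under (5), the probability of at least one loss is at least $1-e^{-0.9N\gamma t}\ge N\gamma t/2$. By (23), the true probability is at most $N\gamma t/4$. Thus

$$
\sup_t\|\rho-\sigma\|_1\ge\tfrac12\min\{1,N\gamma\}. \tag{35}
$$

If $\gamma\ge\delta^2J$, this already gives (8).

Now let $\gamma<\delta^2J$ and $T=\delta/\gamma$. Write $h_S$ for the one-particle Hamiltonian of the wells, so $h_Se_1=-\frac J2e_2$, and $\Pi$ for the projection onto $e_1$. Apply (15) to the vector $c$, with $\nu=h_S$ and $\eta=1/2$. Since $\xi=O(\gamma)$ and $u(h_S)=1+ih_S+O(J^2)$, the difference $\Delta=c-\tilde c$ obeys

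$$
\dot\Delta=\Big(-ih_S-\frac\gamma2\Pi\Big)\Delta-\frac{i\gamma}2\Pi h_Sc+O\big(\gamma\,(w(t)+\gamma+J^2)\big).
$$

All implied constants are absolute. The last term has integral $O(\delta^2J)$ over $[0,T]$. On this interval the homogeneous propagator is $e^{-ih_St}+O(\delta)$, and both $c$ and $\tilde c$ equal $e^{-ih_St}e_1+O(\delta)$. Also

$$
\int_0^Te^{ih_St}\,\Pi\,e^{-ih_St}dt=\frac T2+O(1/J).
$$

Duhamel's formula therefore gives

$$
\Delta(T)=\frac{i\delta J}8\,e^{-ih_ST}e_2+O(\delta^2J).
$$

Let $\theta$ be the angle between the rays of $c(T)$ and $\tilde c(T)$. We fix $\delta$ small enough that

$$
\sin\theta\ge|\det(\tilde c,c)|=|\det(\tilde c,\Delta)|\ge\delta J/16 .
$$

In the $M$-particle sector, $\rho$ and $\sigma$ have rank one. If their traces there are $\pi_M$ and $\tilde\pi_M$, their difference has trace norm

$$
\sqrt{(\pi_M+\tilde\pi_M)^2-4\pi_M\tilde\pi_M\cos^{2M}\theta}\ \ge\ \tilde\pi_M\sqrt{1-\cos^{2M}\theta}.
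$$

Since $|\tilde c(T)|^2\ge e^{-\delta}\ge3/4$, Markov's inequality gives $\sum_{M\ge N/2}\tilde\pi_M\ge1/2$. Hence

$$
\|\rho(T)-\sigma(T)\|_1\ge\tfrac12\sqrt{1-\exp(-N\delta^2J^2/512)}. \tag{36}
$$

This is at least a constant times $\min\{1,\sqrt NJ\}$. Together with (35), it proves (8).

Finally we consider a chain of $L$ sites, for which $k$ is replaced by a kernel $k_L$. Expand $e^{-ih\tau}$ in Chebyshev polynomials of $h$. The coefficient of degree $m\ge1$ is $2(-i)^m\mathsf J_m(\tau)$, where $\mathsf J_m$ is a Bessel function. A closed path from site 1 needs $2L$ steps to visit site $L+1$, so the terms with $m<2L$ agree for the two chains. Thus, for every $b>0$,

$$
|k_L(\tau)-k(\tau)|\le2\sum_{m\ge2L}|\mathsf J_m(\tau)|\le2\sum_{m\ge2L}e^{|\tau|\sinh b-mb}.
$$

Let $T\le2\vartheta L$ and choose $b$ with $\vartheta\sinh b<b$. The right side is then exponentially small in $L$. For $L\ge L_0(\vartheta)$ we obtain

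$$
(1+T)\int_0^T|k_L-k|\,d\tau\le3-2\sqrt2 .
$$

In particular $\int_0^T|k_L|\le3$ still holds. The extra term $(k_L-k)*x$ can be included in the initial term of (15) or (24). That term entered only through the bound $3\sqrt N/\eta$ on the time integral of its norm, which remains valid. Hence (6), (7), (18) and (29) hold for $t\le2\vartheta L/\Omega$. This justifies the simulation window $2L/\Omega$ estimated in [4].

## 4. Conclusion

We have replaced the numerical tests of [4] by error bounds that hold for all times and particle numbers.

For a single well, the rate equations give the relative occupation to order $\omega^2/\Omega^2$, provided the transition energies stay away from the band edges. This order is attained, and the constant is independent of $N$.

For a double well with $\mu,\gamma\ll\Omega$, the Lindblad equation with constant loss is accurate for all Hamiltonians (2), initial states and times exactly when

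$$
N\ll\Omega^2/\omega^2\qquad\text{and}\qquad N\ll\Omega^2/\mu^2 .
$$

The criterion $\mu\ll\Omega$ of [4] therefore suffices at weak coupling and fixed $N$. For the full many-particle state it must be strengthened to $\sqrt N\mu\ll\Omega$, however weak the coupling is.

The lower bound (8) is a worst-case statement, obtained with non-interacting particles. Particular Hamiltonians or observables may be described more accurately. We have not optimized the constants, and (7) is not numerically informative at the moderate ratio $\mu/\Omega$ simulated in [4]. Interactions in the chain and decay across a band edge are not covered.
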